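\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\T}{\mathsf T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\begin{document}
\title[Congruences modulo prime powers for McKay--Thompson series]{Congruences modulo prime powers for the McKay--Thompson series of the Monster}
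\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1949, Lehner found congruences modulo arbitrarily high powers of small primes for the coefficients of the $j$-function. In 2019, Chen, Marks and Tyler proved congruences of this kind for 97 of the 171 McKay--Thompson series of the Monster and conjectured that their list is complete. We solve the classification problem by determining, for every prime $p$, exactly which series have such congruences. No further series occurs, and no prime $p\ge13$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients of $J(\tau)=j(\tau)-744=\sum_{n\ge-1}c(n)q^n$, where $q=e^{2\pi i\tau}$, satisfy
\begin{align*}
c(2^\alpha n)&\equiv0\pmod{2^{3\alpha+8}},&c(3^\alpha n)&\equiv0\pmod{3^{2\alpha+3}},\\
c(5^\alpha n)&\equiv0\pmod{5^{\alpha+1}},&c(7^\alpha n)&\equiv0\pmod{7^{\alpha}},\\
c(11^\alpha n)&\equiv0\pmod{11^{\alpha}}
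\end{align*}
for all $\alpha,n\ge1$. The first four families were proved by Lehner \cite{Le1,Le2} in 1949, and the last by Atkin \cite{At} in 1967. Work of Serre \cite{Se1,Se2} shows that there is no such family for a prime $p\ge13$.

In 1979, Conway and Norton \cite{CN} attached to each element $g$ of the Monster a Hauptmodul $T_g=\sum_nc_g(n)q^n=q^{-1}+O(q)$, and Borcherds \cite{Bo} proved that these functions are the graded traces on the moonshine module. There are 171 such McKay--Thompson series, and $J$ is one of them. Congruences of Lehner's type for some Hauptmoduln of the groups $\Gamma_0(N)$ were obtained by Andersen and Jenkins \cite{AJ} and by Jenkins and Thornton \cite{JT}.

In 2019, Chen, Marks and Tyler \cite{CMT} studied all 171 series. They call $T_g$ \emph{$p$-adically annihilated} if
\[
T_g|U_p^\alpha=\sum_nc_g(p^\alpha n)q^n\longrightarrow0
\]
$p$-adically, uniformly in $n$, as $\alpha\to\infty$. They gave a table of annihilated series for $p\le11$, which involves 97 series, and conjectured that nothing else is annihilated for any prime \cite[Conjecture 4.2]{CMT}. Recently, Wang \cite{Wa} described the growth of the valuations of such iterates for a fixed form and a fixed prime $p\ge5$, and bounded the number of iterations needed to reach a given power of $p$. The conjecture asks for more, since it concerns all primes at once.

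We use the class names and the symbols $n|h{+}\W$ of \cite{CN}, recalled in Section \ref{pre}. When two classes have the same series, we use the first name.

\begin{theorem}\label{main}
Let $p$ be a prime and let $g$ be an element of the Monster with symbol $n|h{+}\W$. Then $T_g$ is $p$-adically annihilated if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $p\mid h$;
\item[(ii)] $p^2\mid n$ and no element of $\W$ is divisible by $p$;
\item[(iii)] the class of the $p$-regular part of $g$ lies in $\cL_p$, where
\begin{align*}
\cL_2&=\{1A,3A,3C,5A,11A\},\qquad \cL_3=\{1A,2A,8C\},\\
\cL_5&=\{1A,2A,3A,3C,4B,6A,6F,7A,8C,8F,12D,16A,21C,24F\},\\
\cL_7&=\{1A,2A,3C,4B,8C\},\qquad \cL_{11}=\{1A,3C,4B\},
\end{align*}
and $\cL_p=\emptyset$ for $p\ge13$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
No McKay--Thompson series is $p$-adically annihilated for a prime $p\ge13$. The 97 series found in \cite{CMT} are the only ones that are annihilated for some prime.
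\end{corollary}

The new content of Theorem \ref{main} is the ``only if'' part. We also prove the ``if'' part, quoting only the five classes in $\cL_2$ from \cite{CMT}. The theorem therefore decides every pair $(g,p)$ without reference to their Table 4.1. We have compared our lists with theirs through the total of 97 and their diagram for $p=2$, not entry by entry.

The main step is to show that annihilation of the single function $T_g$ rules out all ordinary cusp forms in certain spaces. We then produce ordinary forms with the trace formula. For large primes we also use theta cycles, as Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{AB} did for partition congruences. Section \ref{pre} fixes notation and removes $p$ from the level. Section \ref{ord} relates annihilation to ordinary forms, and Section \ref{trace} gives the trace formula. Theorem \ref{main} is proved in Section \ref{proof}, with the numerical values collected in the Appendix.

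\section{Preliminaries}\label{pre}

Fix a prime $p$ and a valuation $v$ on $\overline{\mathbb Q}$ with $v(p)=1$. All forms have algebraic coefficients. A \emph{modular function} has weight zero and may have poles only at the cusps. For a series $u$, let $v(u)$ be the least valuation of its coefficients, and let $v^*(u)$ be the same quantity with the constant term omitted. We write $u\equiv u'$ if $v(u-u')>0$, and $u\sim u'$ if $u-u'$ is constant.

For series with exponents in $\Z_{(p)}$ we put $(\sum a_\nu q^\nu)|U=\sum_{\nu\in\Z_{(p)}}a_{p\nu}q^\nu$, and we call $u$ \emph{annihilated} if $v(u|U^s)\to\infty$. We write $\eta_d=\eta(d\tau)$ and $\theta=q\,d/dq$. The Hecke operators are $\T(r)$, the Atkin--Lehner involutions are $W_Q$, and the slash operator in weight $k$ includes the factor $\det^{k/2}$.

\begin{definition}
In the symbol $n|h{+}\W$ of $g$, the integer $n$ is the order of $g$, $h$ divides $\gcd(n,24)$, and $\W$ is a group of exact divisors of $m:=n/h$. Put $N=nh$. The \emph{eigengroup} $G_g$ consists of the matrices $\mat{ae}{b/h}{cn}{de}$ of determinant $e$, with $a,b,c,d\in\Z$ and $e\in\W$. Its part with $e=1$ is denoted by $\Gamma_0(n|h)$. We write $n|h{+}$ if $\W$ contains all exact divisors, $n|h{-}$ if $\W=\{1\}$, and we omit $h$ when $h=1$.
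\end{definition}

We need the following facts from \cite{CN,Bo,Fe}; see also \cite[Section 2.1]{CMT}. The list of symbols is \cite[Table 2]{CN}.

The group $G_g$ normalizes $\Gamma_0(N)$. It is generated by $\Gamma_0(N)$, the matrices $x=\mat1{1/h}01$ and $y=\mat10n1$, and the involutions $W_{Q(e)}$ for $e\in\W$, where $Q(e)$ is the exact divisor of $N$ with the same prime factors as $e$. We have $T_g|\gamma=\lambda(\gamma)T_g$ for a character $\lambda$ of $G_g$, and $T_g$ is a Hauptmodul for $\ker\lambda$. The character is trivial on $\Gamma_0(N)$ and on the $W_{Q(e)}$, and
\begin{equation}\label{lambda}
\lambda(x)=e^{-2\pi i/h},\qquad\lambda(y)=e^{\pm2\pi i/h},
\end{equation}
with the sign $+$ exactly when $m\in\W$.

Let $\ell\nmid h$ be a prime. If $\ell\mid n$, then $g^\ell$ has symbol $(n/\ell)|h{+}\{e\in\W:\ell\nmid e\}$. Otherwise $T_{g^\ell}=T_g$. Finally, the Faber polynomials $\Phi_j(T_g)=q^{-j}+O(q)$ satisfy the replication formula
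\begin{equation}\label{repl}
\Phi_j(T_g)=\sum_{ad=j}\ \sum_{0\le b<d}T_{g^a}\Bigl(\frac{a\tau+b}d\Bigr).
\end{equation}

We use the $q$-expansion principle in the following form \cite[VII, Corollary 3.12]{DR}. If $F$ is a modular form on $\Gamma(M)$ and $p^b\,\|\,M$, then
\begin{equation}\label{qexp}
v(F|\gamma)=v(F)\qquad\text{for all }\gamma\in\Gamma_0(p^b).
\end{equation}
After multiplication by a power of $\Delta$, this applies to modular functions. In particular, $W_Q$ preserves $v^*$ when $p\nmid Q$.

\begin{lemma}\label{stable}
Let $u$ be an annihilated modular function on $\Gamma(M)$, where $p\nmid M$. Then $u|\gamma$ is annihilated for every $\gamma\in GL_2^+(\Z_{(p)})$. In particular, the constant term of $u$ is zero at every cusp.
\end{lemma}
\begin{proof}
The claim is clear for upper triangular $\gamma$, so let $\gamma\in SL_2(\Z)$. Take $s$ with $p^s\equiv1\pmod M$, and $\gamma_s\in SL_2(\Z)$ congruent to $\gamma$ modulo $M$ and to $I$ modulo $p^s$. With $\delta_j=\mat1{Mj}0{p^s}$ we have $u|U^s=p^{-s}\sum_{j\bmod p^s}u|\delta_j$. The matrix $\delta_j\gamma_s\delta_j^{-1}$ is integral and congruent to $\gamma$ modulo $M$. Hence
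\begin{equation}\label{commute}
u|U^s|\gamma_s=u|\gamma|U^s,
\end{equation}
and \eqref{qexp} gives $v(u|\gamma|U^s)=v(u|U^s)$.
\end{proof}

The next lemma is a form of the compression formulas of \cite{CN}.

\begin{lemma}\label{compress}
Let $\ell\nmid h$ be a prime with $\ell^a\,\|\,n$, $a\ge1$, and let $\Tr$ be the trace from $\Gamma_0(N)$ to $\Gamma_0(N/\ell)$. Then $\Tr T_g\sim T_{g^\ell}$. If no element of $\W$ is divisible by $\ell$, then $\Tr(T_g|W_{\ell^a})\sim0$.
\end{lemma}
\begin{proof}
Let $G'$ be the part of $G_g$ with $\ell\nmid e$. The character of $g^\ell$ restricts to $\lambda$ on $G'$. This needs checking only on $y$ and only for $h\ge3$. For those classes, inspection shows that the signs in \eqref{lambda} for $g$ and $g^\ell$ agree if $\ell\equiv1\pmod h$ and differ if $\ell\equiv-1\pmod h$, as required. Representatives of $\Gamma_0(N)\backslash\Gamma_0(N/\ell)$ also represent $G'\backslash G_{g^\ell}$. So $\Tr T_g$ transforms under $G_{g^\ell}$ in the same way as $T_{g^\ell}$.

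The poles of $T_g$ on $X_0(N)$ are simple and lie at the cusps $\gamma\infty$ with $\gamma\in G_g$. The denominator of $\gamma\infty$ is divisible by $\ell^a$ if $\gamma\in G'$, and is prime to $\ell$ otherwise. Cusps of the second kind are ramified over $X_0(N/\ell)$, and a simple pole at a ramified point contributes no pole to the trace. The only cusp of the first kind above $\infty$ is $\infty$ itself. Thus $\Tr T_g-T_{g^\ell}$ has no poles. If $G'=G_g$, then all poles of $T_g|W_{\ell^a}$ are of the second kind, which proves the last assertion.
\end{proof}

We recall from \cite{AL} that a modular function $u$ on $\Gamma_0(p^aM)$, $p\nmid M$, satisfies
\begin{align}
\Tr u&=u+p\,u|W_p|U&&(a=1),\label{tr1}\\
\Tr(u|W_{p^a})|W_{p^{a-1}}&=p\,u|U&&(a\ge2),\label{tr2}
\end{align}
and that $W_Q$ commutes with $U$ and $\Tr$ when $p\nmid Q$. For $a=1$, applying \eqref{tr1} to $u$ and to $u|W_p$ gives an identity familiar from level raising:
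\begin{equation}\label{key}
u-p^2\,u|U^2=\Tr u-p\Tr(u|W_p)|U.
\end{equation}

\begin{lemma}\label{reduce}
\begin{enumerate}
\item[(a)] If $p\nmid n$ and $T_g$ is annihilated, then $T_{g^d}$ is annihilated for all $d$ prime to $h$.
\item[(b)] In cases \textup{(i)} and \textup{(ii)} of Theorem \ref{main}, $T_g|U=0$.
\item[(c)] In all other cases, $T_g$ is annihilated if and only if $T_{g'}$ is, where $g'$ is the $p$-regular part of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemmas \ref{stable} and \ref{compress}. The exponents of $T_g$ are congruent to $-1$ modulo $h$, which gives (b) in case (i). The rest of (b) follows from \eqref{tr2} and Lemma \ref{compress}.

For (c), let $p^a\,\|\,n$ with $a\ge1$. If some element of $\W$ is divisible by $p$, then $T_g|W_{p^a}=T_g|W_Q$ for some $Q$ prime to $p$.

Suppose that $a=1$. By \eqref{key} and Lemma \ref{compress},
\[
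T_g-p^2\,T_g|U^2\sim T_{g'}-\varepsilon p\,T_{g'}|W_Q|U,
\]
where $\varepsilon=1$ if some element of $\W$ is divisible by $p$, and $\varepsilon=0$ otherwise. Applying $U^s$ gives $v^*(T_g|U^s)=v^*(T_{g'}|U^s)$.

Suppose that $a\ge2$, and put $S=T_{g^{p^{a-1}}}$. Using \eqref{tr2} and Lemma \ref{compress} $a-1$ times, we get $p^{a-1}T_g|U^{a-1}\sim S|W_p|W_Q$. Moreover $S|W_p+p\,S|U=\Tr(S|W_p)\sim0$. So $T_g$ is annihilated if and only if $S$ is, and $S$ falls under the case $a=1$.
\end{proof}

We close with standard facts about forms modulo $p$; see \cite{Ka,Jo} and \cite[Section 4]{Gr}. Let $p$ be odd, let $M\ge5$ be prime to $p$, and let $F$ be the nonzero reduction of a cusp form on $\Gamma_1(M)$. Its filtration $w(F)$ satisfies
\begin{equation}\label{filt}
w(F|U)\le p+\frac{w(F)-1}p,\qquad w(\theta F)\le w(F)+p+1,
\end{equation}
with equality in the second inequality exactly when $p\nmid w(F)$. The form $F$ lifts to a cusp form of every weight $k\ge\max(2,w(F))$ with $k\equiv w(F)\pmod{p-1}$. If $F_1\equiv\theta^jF_2$ for forms of even weights $k_1$ and $k_2$, then
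\begin{equation}\label{equiv}
F_1|\gamma\equiv(\det\gamma)^{(k_1-k_2)/2-j}\,\theta^j(F_2|\gamma)\qquad\text{for }\gamma\in GL_2^+(\Z_{(p)}).
\end{equation}
Indeed, for $\gamma\in SL_2(\Z)$ this holds because $\theta$ and the Hasse invariant are independent of the level structure, and for upper triangular $\gamma$ it is a direct calculation.

\section{Ordinary forms}\label{ord}

In this section and the next, $p\nmid n$ and $m$ is squarefree.

\begin{definition}
Let $G^{(p)}\subset G_g$ be the group with symbol $pn|h{+}\W$. For odd $p$, let $\psi$ be the character of $G_g$ that takes the value $\psi(e)=\leg ep$ on the matrices of determinant $e$. Put
\[
\cS_k=\bigoplus_{a\in(\Z/h\Z)^\times}S_k(G_g,\lambda^a),\qquad
\cS_k^\psi=\bigoplus_{a\in(\Z/h\Z)^\times}S_k(G_g,\lambda^a\psi).
\]
A cusp form $F$ is \emph{ordinary} if $v(F|U^s)=0$ for all $s\ge0$.
\end{definition}

These are subspaces of $S_k(\Gamma_0(N))$. For $r$ prime to $N$, the operator $\T(r)$ maps the summand of index $a$ to that of index $ar$. Likewise $W_p$ and $U$ change the character $\lambda^a$ of $G^{(p)}$ into $\lambda^{ap}$ (cf.\ \cite[Section 2.2]{CMT}). For $W_p$, this holds because modulo $\Gamma_0(pN)$ it commutes with the $W_{Q(e)}$ and conjugates the generators $x,y$ of $\Gamma_0(pn|h)$ into their $p$-th powers.

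Following \cite[Section 2.2]{CMT}, we use the form
\[
\cD=\prod_{e\in\W}\frac{\Delta(eh\tau)^p}{\Delta(peh\tau)}
\]
of weight $12|\W|(p-1)$ on $G^{(p)}$. It has no zeros in the upper half plane, and it vanishes at all cusps whose denominator is prime to $p$. Moreover $\cD\equiv1$ and $v(\cD|W_p)=6|\W|(p+1)$.

\begin{lemma}\label{necessary}
Suppose that $T_g$ is annihilated, and let $\gcd(a,h)=1$.
\begin{enumerate}
\item[(a)] If $p$ is odd, there is no ordinary cusp form on $G^{(p)}$ of weight $j(p-1)$ with character $\lambda^a\psi^j$.
\item[(b)] If $p=2$, there is no ordinary cusp form on $G^{(2)}$ of weight $2$ whose character is $\lambda^a$ times a character of order at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=T_g$. Let $\mathcal A$ be the space of modular functions $u$ with $v^*(u|U^s)\to\infty$.

By \eqref{repl} and Lemma \ref{reduce}(a), $\Phi_j(f)\in\mathcal A$ whenever $\gcd(j,h)=1$. The polynomial $\Phi_j$ contains only powers $f^i$ with $i\equiv j\pmod h$. So $f^j\in\mathcal A$ for all positive $j$ prime to $h$.

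By Lemma \ref{stable}, $f$ vanishes at every cusp where it is finite. As $f$ is a Hauptmodul, $G_g$ has at most two cusps. Suppose that it has two. Since $m$ is squarefree, an Atkin--Lehner involution $w$ of $\Gamma_0(n|h)$ normalizes $G_g$ and exchanges them. Then $f|w$ is a constant multiple of $1/f$, so Lemma \ref{stable} gives $f^{-j}\in\mathcal A$ as well.

A modular function on $G_g$ with character $\lambda^a$ is a polynomial in $f$ if there is one cusp, and a Laurent polynomial if there are two. Its exponents are congruent to $a$ modulo $h$. Hence all such functions lie in $\mathcal A$.

Now let $u$ be a modular function on $G^{(p)}$ with character $\lambda^a$. Then $\Tr u$ and $\Tr(u|W_p)$ are functions on $G_g$ with characters $\lambda^a$ and $\lambda^{ap}$. By \eqref{key}, $u-p^2u|U^2\in\mathcal A$, and so $u\in\mathcal A$.

It remains to construct a suitable $u$ from an ordinary form $F$. For odd $p$, choose $\mathcal E_0\equiv1$ of weight $p-1$ on $\Gamma_0(p)$. We may take $E_{p-1}$ for $p\ge5$ and $\frac12(3E_2(3\tau)-E_2(\tau))$ for $p=3$. Then
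\[
\mathcal E=\frac1{|\W|}\sum_{e\in\W}\psi(e)e^{(p-1)/2}\mathcal E_0(eh\tau)
\]
has character $\psi$, and $\mathcal E\equiv1$. Choose $i,i'\ge0$ so that $u=F\mathcal E^i/\cD^{i'}$ has weight zero. Then $i+j$ is even, so $u$ has character $\lambda^a$. Since $u\equiv F$, this contradicts $u\in\mathcal A$.

For $p=2$, take $u=F^{4|\W|}\cD^{-1}\prod_{e\in\W}E_4(eh\tau)$. Here $4|\W|$ is a power of $2$ and $h$ is odd. So the character of $u$ is a primitive power of $\lambda$, and $u\equiv F^{4|\W|}$ is not killed modulo $2$ by any power of $U$. This is again a contradiction.
\end{proof}

The converse follows the method of Serre \cite{Se1}, which is also used in \cite{CMT}.

\begin{lemma}\label{sufficient}
Let $p$ be odd and prime to $[G_g:\Gamma_1(8N)]$, and put $k=\max(4,p-1)$. Suppose that $T_g$ vanishes at every cusp where it is finite, and that $S_k(G_g,\lambda\psi^{k/(p-1)})$ contains no ordinary form. Then $T_g$ is annihilated.
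\end{lemma}
\begin{proof}
Otherwise $v(T_g|U^s)$ has a constant value $j$ for large $s$. Take such an $s$ with $p^s\equiv1\pmod N$, and put $\phi=p^{-j}T_g|U^s$. This is a function on $G^{(p)}$ with character $\lambda$.

At each cusp, $T_g$ has constant term zero and at most one polar term, whose exponent is a $p$-adic unit. By \eqref{commute}, $\phi$ therefore vanishes at all cusps with denominator divisible by $p$. So $\phi\cD^i$ is a cusp form for large $i$. Its weight $k'$ is divisible by $2(p-1)$. Its trace
\[
F=\phi\cD^i+p^{1-k'/2}(\phi\cD^i)|W_p|U
\]
lies in $S_{k'}(G_g,\lambda)$, and $F\equiv\phi$ for large $i$. Thus $F$ is ordinary.

By \eqref{filt}, for large $t$ the form $F|\T(p)^{2t}$ is congruent to a cusp form $F_1$ of weight $k$ on $\Gamma_1(8N)$. By \eqref{equiv}, $F_1$ transforms modulo $p$ under $G_g$ with character $\lambda\psi^{k/(p-1)}$. Averaging over $\Gamma_1(8N)\backslash G_g$ gives a congruent form that transforms exactly with this character. That form is ordinary, a contradiction.
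\end{proof}

\begin{lemma}\label{theta}
Let $p\ge5$ be prime to $[G_g:\Gamma_1(8N)]$. Suppose that $T_g$ is annihilated and that $d=\dim\cS_{p-1}^\psi>0$. Then $\T(p)$ has a non-unit eigenvalue on $\cS_4$. If $r$ is prime to $pN$, $r\equiv1\pmod h$, and $\T(r)$ acts on $\cS_4$ as a scalar $a_r$, then
\begin{equation}\label{large}
r^2\tr\bigl(\T(r)\mid\cS_{p-1}^\psi\bigr)\equiv a_rd\pmod p.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{necessary}, $U$ is nilpotent on the reduction of $\cS_{p-1}^\psi$. Let $\mu$ be any eigenvalue of $\T(r)$ on this reduction, taking $r=1$ for the first assertion. There is a nonzero $F$ in one summand of the reduction with $F|\T(r)=\mu F$ and $F|U=0$. Then $\theta^{p-1}F=F$ and $w(F)=p-1$.

By \eqref{filt}, $w(\theta F)=2p$, and hence $w(\theta^2F)\in\{4,p+3,2p+2\}$. In the last two cases, each of the next $p-3$ applications of $\theta$ starts from a filtration prime to $p$ and so raises it. This contradicts $\theta^{p-1}F=F$. Hence $w(\theta^2F)=4$.

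By \eqref{equiv} and averaging, $\theta^2F$ is the reduction of an element of $\cS_4$. It is killed by $U$, and its $\T(r)$-eigenvalue is $r^2\mu$. So $r^2\mu\equiv a_r$ for every $\mu$, and \eqref{large} follows.
\end{proof}

\section{Trace formula}\label{trace}

In every case to which we apply this section, $m$ is even when $h$ is even, and $3\nmid m$ when $3\mid h$. Let $r$ be a non-square prime to $N$. Let $e_0$ be a divisor of $m$ prime to $h$ with $e_0r\equiv1\pmod h$. We let $e$ run over the coset $e_0\W$ in the group of exact divisors of $m$.

The substitution $\tau\mapsto\tau/h$ turns $\Gamma_0(n|h)$ into $\Gamma_0(m)$ and $\lambda$ into a character $\chi$. By \eqref{lambda}, the $3$-part of $\chi$ is a cubic character of $SL_2(\mathbb F_3)$ when $3\mid h$. The $2$-part, evaluated on $\mat ab{2c}d$, is $(-1)^{b+c}$ if $2\,\|\,h$. If $4\mid h$, it is $i^{-d(b\pm c)}$ or its inverse. The upper sign belongs to $8F,24F,24J,56B$ and the lower sign to $8C,24G,40A,104A$.

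\begin{definition}\label{defC}
Let $H(D)$ be the Hurwitz class number, with $H(D)=0$ unless $D$ is a positive integer congruent to $0$ or $3$ modulo $4$. Put
\[
H_2(D)=\begin{cases}H(D)&\text{if }D\equiv4,8\pmod{16},\\6H(D/4)-3H(D)&\text{if }D\equiv0,12\pmod{16},\end{cases}
\]
and $H_2(D)=0$ otherwise. For $e\mid t$ and $t^2<4er$, start from the function
\[
X(D)=\begin{cases}
H(D)&h\text{ odd},\\
0&h\text{ even, }t\text{ odd},\\
\cos(\pi t/h)H(D)&h\text{ and }e\text{ even},\\
H_2(D)&2\,\|\,h,\ e\text{ odd},\ t\text{ even},\\
H_2(D/4)&4\mid h,\ e\text{ odd},\ t\equiv2\ (\mathrm{mod}\ 4),\\
\pm\leg2{D/4}H(D)&4\mid h,\ e\text{ odd},\ 4\mid t,
\end{cases}
\]
with the sign as above. For each prime $\ell\mid m/e$ with $\ell\nmid h$, replace $X(D)$ by
\[
\Bigl(1+\leg{-D}\ell\Bigr)X(D)+\ell X(D/\ell^2).
\]
If $3\mid h$ and $3\nmid t$, also replace $X(D)$ by $\frac12(3X(D/9)-X(D))$. Finally, put $C_e(t)=X(4er-t^2)$.
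\end{definition}

Let $P_k(t,s)=(\rho^{k-1}-\bar\rho^{k-1})/(\rho-\bar\rho)$, where $\rho+\bar\rho=t$ and $\rho\bar\rho=s$. A prime on a sum over $t\ge0$ means that the term $t=0$ is halved.

\begin{lemma}\label{ES}
For even $k\ge4$,
\[
\tr\bigl(\T(r)W_{Q(e_0)}\mid\cS_k^\psi\bigr)=-\psi(e_0)\frac{\varphi(h)}{|\W|}\Bigl(\kappa_k+\sum_e\psi(e)e^{1-k/2}\mathop{{\sum}'}_{t\ge0}P_k(t,er)C_e(t)\Bigr).
\]
Here $\kappa_k=2^{\omega(m)}\sum_{d\mid r,\,d<\sqrt r}d^{k-1}$ if $h=e_0=1$, and $\kappa_k=0$ if $h>1$. The same formula holds for $\cS_k$ with $\psi$ replaced by $1$.
\end{lemma}
\begin{proof}
After projecting onto the $\psi$-eigenspace of $\W$, we have to compute the trace of each $\T(r)W_{Q(e)}$ on $\bigoplus_aS_k(\Gamma_0(m),\chi^a)$. This is the operator attached to the set $\Sigma_e$ of integral matrices $\mat{ea}b{mc}{ed}$ of determinant $er$. The character extends to $\Sigma_e$ with value $1$ on the matrices that define $\T(r)W_{Q(e)}$ at level $N$. If $e$ is prime to $h$, then $er\equiv1\pmod h$, and the extension is given by the formulas above.

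We apply the Eichler--Selberg formula for a double coset with a character \cite[Theorem 6.4.9]{Mi}; see also \cite{Po}. There are no scalar or parabolic terms, because $er$ is not a square. Hyperbolic elements that fix cusps occur only for $e=1$. For $h=1$ they give the usual term $\kappa_k$. For $h>1$ they cancel, because $\chi^a$ is nontrivial on the stabilizer of every cusp.

The elliptic terms have the stated shape, where $C_e(t)$ is the following count. It counts the positively oriented classes in $\Sigma_e$ of trace $t$, each weighted by the mean of the values $\chi^a$ and by the inverse order of its stabilizer. We check that this agrees with Definition \ref{defC}.

Put $D=4er-t^2$. The $SL_2(\Z)$-classes correspond to positive definite forms $\cQ$ of discriminant $-D$, and their weighted number is $H(D)$. A $\Gamma_0(m)$-class is obtained by choosing a zero of $\cQ$ in $\mathbb P^1(\mathbb F_\ell)$ for each prime $\ell\mid m$. There is one zero if $\ell\mid e$. Otherwise there are $1+\leg{-D}\ell$ zeros if $\ell\nmid\cQ$, and $\ell+1$ zeros if $\ell\mid\cQ$. This gives the first replacement rule. The real part of the cubic character is $1$ if $3\mid t$ or $3\mid\cQ$, and is $-\frac12$ otherwise. This gives the second rule.

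It remains to treat the $2$-part when $h$ is even. Then $t$ is even. The calculation below is valid separately for each value of the odd part of the content of $\cQ$, so it can be combined with the two rules.

If $e$ is even, multiply on both sides by powers of $\mat1101$ to make the diagonal entries divisible by $2h$. There the character is $1$. So the original value is $e^{\pm\pi it/h}$.

Now let $e$ be odd, and write the matrix as $\mat ab{2c}d$, so that $\cQ=[2c,d-a,-b]$. First take the character $(-1)^{b+c}$. If $D\equiv4,8\pmod{16}$, then $b$ and $c$ are odd, and the count is $H(D)$. Let $D=4D'$ with $D'\equiv0,3\pmod4$. A form with $2\nmid\cQ$ has $b$ odd and $c$ even, and contributes $-1$. A form $\cQ=2\cQ'$ contributes $\sum_{z\in\mathbb P^1(\mathbb F_2)}(-1)^{\cQ'(z)}$. This sum is $-3$ if $D'\equiv3\pmod8$ and $1$ if $D'\equiv7\pmod8$. If $4\mid D'$, it is $3$ or $-1$ according as $2\mid\cQ'$ or not. In these three cases for $D'$, we have
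\[
H(4D')=4H(D'),\qquad 2H(D'),\qquad 3H(D')-2H(D'/4),
\]
respectively. The total is $H_2(D)$ each time.

Finally take the character $i^{-d(b\pm c)}$. If $4\mid t$, then $b$ and $c$ are odd and $2bc\equiv-1-D/4\pmod8$, so the value is $\pm\leg2{D/4}$. If $t\equiv2\pmod4$, then $16\mid D$, and the real part vanishes unless $b$ and $c$ are both even. It then equals $(-1)^{b/2+c/2}$. This is the previous count applied to $\cQ/2$, and it gives $H_2(D/4)$.
\end{proof}

\begin{lemma}\label{test}
\begin{enumerate}
\item[(a)] Let $p$ be odd, let $p\,\|\,r$, and suppose that the $C_e(t)$ are $p$-integral. If $T_g$ is annihilated, then
\[
\sigma:=\kappa_0+\sum_e\sum_{t>0,\ p\nmid t}\frac e{t^2}\,C_e(t)\equiv0\pmod p.
\]
\item[(b)] Let $p\ge5$, $h>1$ and $e_0=1$. Suppose that $p$ divides neither $r$ nor any $D=4er-t^2$ with $C_e(t)\ne0$. Put $\epsilon_D=\frac12\bigl(1-\leg{-D}p\bigr)$. Then
\[
r^2\tr\bigl(\T(r)\mid\cS_{p-1}^\psi\bigr)\equiv\frac{\varphi(h)}{|\W|}\sum_e\mathop{{\sum}'}_{t\ge0}C_e(t)\Bigl(r+\epsilon_D\Bigl(\frac{t^2}e-2r\Bigr)\Bigr)\pmod p.
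\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $\cS_{p-1}^\psi$ if $p\ge5$ and $\cS_4$ if $p=3$. By Lemma \ref{necessary}, no eigenvalue of $\T(p)$ on this space is a unit. So the trace in Lemma \ref{ES} is divisible by $p$. Now use $P_k(t,er)\equiv t^{k-2}$ and $\psi(e)\equiv e^{(p-1)/2}$.

For (b), we have $\rho^p\equiv\rho$ or $\bar\rho$ according as $\epsilon_D=0$ or $1$. Hence
\[
P_{p-1}(t,s)\equiv-\frac1s-\epsilon_D\frac{t^2-2s}{s^2},
\]
and we substitute this into Lemma \ref{ES}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{reduce}, we may assume that $p\nmid n$. We have to show that $T_g$ is annihilated exactly when $g\in\cL_p$.

Let $M_k$ and $M_k(2)$ be the spaces of modular forms of levels $1$ and $2$, evaluated at $h\tau$. The ring of forms of level $2$ is freely generated by
\[
A_2=2E_2(2\tau)-E_2(\tau),\qquad A_4=\tfrac13(4E_4(2\tau)-E_4(\tau)),
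\]
and $W_2$ negates both. Write $M_k^\pm$ for the eigenspaces of $W_2$ in $M_k(2)$. Dividing by eta quotients of minimal order at the cusps, we obtain
\begin{equation}\label{spaces}
\cS_k^\psi=\begin{cases}
\eta_3^8M_{k-4}\oplus\eta_3^{16}M_{k-8}&\text{for }3C,\\
\eta_2^4\eta_4^4M_{k-4}^{\psi(2)}&\text{for }4B,\\
\eta_4^2\eta_8^2M_{k-2}^{-\psi(2)}\oplus\eta_4^6\eta_8^6M_{k-6}^{-\psi(2)}&\text{for }8C,\\
\bigoplus_aF_aM_{k-4}(2)&\text{for }4D,6F,8F,12J,24J.
\end{cases}
\end{equation}
Here $0<a<h$, $\gcd(a,h)=1$, and $F_a=\eta_h^{16-24a/h}\eta_{2h}^{24a/h-8}=q^a+\cdots$. For $\cS_k$, replace $\psi(2)$ by $1$. The summand with character $\lambda\psi$ is the one whose exponents are congruent to $-1$ modulo $h$.

\begin{lemma}\label{relations}
The coefficients of $T_{8B},T_{12D},T_{24E}$ agree up to sign with those of $T_{4D},T_{6F},T_{12J}$, respectively. For odd $p$, the series $T_{16A}$ is annihilated if and only if both $T_{8C}$ and $T_{8F}$ are. For $p\ge5$, if $T_{48A}$ is annihilated, then so is $T_{24G}$.
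\end{lemma}
\begin{proof}
The first three series are $(\eta_{2h}^2/\eta_h\eta_{4h})^{24/h}$ for $h=2,3,6$. They come from $(\eta_h/\eta_{2h})^{24/h}$ by changing the sign of $q^h$ in the product. Next, we claim that
\begin{align*}
2T_{16A}&=T_{8C}+T_{8F}+8/T_{8F},\\
2T_{48A}&=T_{24F}+T_{24G}+3/T_{24G}-1/T_{24F}.
\end{align*}
Here $T_{16A}=(\eta_4\eta_8/\eta_2\eta_{16})^4$, $T_{8C}=A_2(4\tau)/\eta_4^2\eta_8^2$, and
\[
T_{48A}=\frac{\eta_4\eta_8\eta_{12}\eta_{24}}{\eta_2\eta_6\eta_{16}\eta_{48}},\qquad
T_{24F}=\Bigl(\frac{\eta_8\eta_{12}}{\eta_4\eta_{24}}\Bigr)^3,\qquad
T_{24G}=\frac{\eta_4\eta_8}{\eta_{12}\eta_{24}}.
\]
Every term has at most simple poles at the $8$ cusps of $X_0(32)$, respectively the $16$ cusps of $X_0(96)$. So it suffices to compare the two sides through $q^7$, respectively $q^{15}$. They equal
\begin{gather*}
2(q^{-1}+4q+10q^3+24q^5+47q^7+\cdots),\\
2(q^{-1}+q+q^3+3q^5+2q^7+3q^9+6q^{11}+5q^{13}+7q^{15}+\cdots).
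\end{gather*}
By \eqref{lambda}, the terms on each right side have distinct characters under $\Gamma_0(8|4)$, respectively $\Gamma_0(24|4)$. Also $1/T_{8F}$ is a multiple of $T_{8F}|W_{32}$. The remaining assertions now follow from Lemma \ref{stable}.
\end{proof}

\begin{lemma}\label{positive}
If $g\in\cL_p$, then $T_g$ is annihilated.
\end{lemma}
\begin{proof}
For $p=2$, see \cite[Theorem 1.1]{CMT} and the diagram in the introduction of that paper.

Let $p$ be odd. By Lemmas \ref{reduce}(a) and \ref{relations}, it suffices to treat the classes below. Each of them satisfies the index and cusp conditions of Lemma \ref{sufficient}. We examine $V=S_k(G_g,\lambda\psi^{k/(p-1)})$, where $k=\max(4,p-1)$.

We have $V=0$ for $1A$ with $p=11$, and for $2A$ with $p=3,7$. By \eqref{spaces}, $V=0$ also for $3C$ with $p=5,7,11$, for $4B$ with $p=5,7$, and for $8C$ with $p=3,5,7$. For $4B$ with $p=11$, the space $V$ is spanned by $\eta_2^4\eta_4^4A_2(2\tau)^3$, whose $\T(11)$-eigenvalue is $3916=11\cdot356$.

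Now let $p=5$, so that $\psi(2)=\psi(7)=-1$. The spaces $S_4(\Gamma_0(6))$, $S_4(\Gamma_0(7))$ and $S_4(\Gamma_0(21|3),\lambda)$ are one-dimensional. They are spanned by
\[
(\eta_1\eta_2\eta_3\eta_6)^2,\qquad q-q^2-2q^3-\cdots-7q^7+\cdots,\qquad\eta_3^2\eta_{21}^2\bigl(7E_2(21\tau)-E_2(3\tau)\bigr).
\]
The first form is fixed by $W_2$ and the other two by $W_7$. So $V=0$ for $6A$, $7A$ and $21C$. For $6F$, the space $V$ is spanned by $\eta_6^8$, which is killed by $\T(5)$.

For $24F$, division by $(\eta_4\eta_8\eta_{12}\eta_{24})^2$ shows that $V$ has the basis
\[
B_1=\frac{\eta_8^5\eta_{12}^5}{\eta_4\eta_{24}}=q^3+q^7+\cdots,\qquad
B_2=\frac{\eta_4^{11}\eta_{24}^{11}}{\eta_8^7\eta_{12}^7}=q^7+\cdots.
\]
Modulo $5$, the coefficients of $q^{15}$ and $q^{35}$ are $3,4$ for $B_1$ and $1,3$ for $B_2$. Hence $B_1|U\equiv3B_1+B_2$ and $B_2|U\equiv B_1+2B_2$. This matrix is nilpotent modulo $5$.
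\end{proof}

For the converse, we begin with the classes in which every prime factor of $n$ divides $h$. There are thirteen:
\begin{equation}\label{base}
1A,\ 3C,\ 4B,\ 4D,\ 8B,\ 8C,\ 8D,\ 8F,\ 12J,\ 16A,\ 24E,\ 24J,\ 32B.
\end{equation}

\begin{lemma}\label{baselemma}
If $g$ is in the list \eqref{base} and $T_g$ is annihilated, then $g\in\cL_p$.
\end{lemma}
\begin{proof}
The eigengroups of $8D$ and $32B$ have three cusps, so these classes are excluded by Lemma \ref{stable}. By Lemma \ref{relations} we may omit $8B$, $16A$ and $24E$.

For $p=2$ nothing is left to prove. For $p=3$ we must exclude $4B$, $4D$ and $8F$. For the first two, $\cS_4$ contains the ordinary eigenform $\eta_2^4\eta_4^4=q-4q^3+\cdots$. For $8F$ we have $F_1=q-10q^5+37q^9+\cdots$, so $\T(3)^2$ acts on $F_1$ as $37+27=64$. Lemma \ref{necessary} excludes all three.

Let $p\ge5$, and suppose that $g\notin\cL_p$. Then $\cS_{p-1}^\psi\ne0$ by \eqref{spaces} (or by $S_{p-1}(SL_2(\Z))\neq0$ for $1A$), and Lemma \ref{theta} applies. For $1A$ we get a contradiction at once, since $\cS_4=0$.

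For $3C$ and $8C$, the space $\cS_4$ is spanned by a newform with complex multiplication by $\mathbb Q(\sqrt{-3})$, respectively $\mathbb Q(i)$. Such a form is ordinary at split primes. So $p\equiv2\pmod3$, respectively $p\equiv3\pmod4$.

For $4D,8F,12J,24J$ we have $F_a|\T(a)=F_1$. So every $\T(r)$ with $r\equiv1\pmod h$ is a scalar on $\cS_4$, and $a_{h+1}=24/h-16$. In particular, $p=7$ is impossible for $12J$, and $p=13$ is impossible for $24J$.

Group I of the Appendix lists, for each remaining class, a value of $r$, the scalar $a_r$, the dimension $d$ given by \eqref{spaces}, and the numbers $C_e(t)$. Substituting Lemma \ref{test}(b) into \eqref{large} shows that $p$ divides the integer $I$ in that table. Write $p_0\in\{1,3,5,7\}$ for the residue of $p$ modulo $8$.

\begin{itemize}
\item For $3C$ we have $p\ge13$, and $|I|\in\{5,7,8,10,20,22,23,35,37,50,52,65\}$. As $p\equiv2\pmod3$, only $p=23$ is possible. But then $I=-52$.
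\item For $4B$ we have $p\ge13$, while $I$ is odd and $|I|\le13$. For $p=13$ we find $I=3$.
\item For $4D$, $I$ is odd and $|I|\le5$. For $p=5$ we find $I=-3$.
\item For $8C$ we have $p\ge11$. If $p_0=7$, then $\epsilon_{20}=\epsilon_{40}$, so $I\in\{-29,-21,11,19\}$, and no such $p$ divides $I$. If $p_0=3$, then $\epsilon_{20}+\epsilon_{40}=1$ and $I=43-8\epsilon_{24}$. Only $p=43$ is possible, and then $I=35$.
\item For $8F$ we have $p\ge7$ and $|I|\in\{5,15\}$.
\item For $12J$, $I$ is odd and $|I|\le9$. For $p=5$ we find $I=1$.
\item For $24J$ we have $|I|\in\{1,7,45,51\}$. For $p=5$ and $p=7$ we find $|I|=1$.
\end{itemize}
Only $24J$ with $p=17$ remains. Here $F_1=q-14q^{13}+83q^{25}+\cdots$ and $F_5=q^5-6q^{17}+\cdots$. So on $\cS_4$ we have $\T(5)^2=83+125=208$ and $\T(17)^2=36\cdot208$. This is a unit at $17$, contrary to Lemma \ref{theta}.
\end{proof}

\begin{lemma}\label{rest}
If $p\nmid n$ and $T_g$ is annihilated, then $g\in\cL_p$.
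\end{lemma}
\begin{proof}
Raise $g$ to the largest divisor of $n$ prime to $h$. This gives a class $g_0$ in the list \eqref{base}. By Lemmas \ref{reduce}(a) and \ref{baselemma}, $g_0\in\cL_p$. In particular $p\le11$ and $h\le4$.

We first record two dimensions for use at $p=2$. Let $\mu,\nu_2,\nu_3$ be the index and the numbers of elliptic points of $\Gamma_0(m)$, with $m$ odd. The genus formula gives
\begin{equation}\label{new1}
\dim S_2(\Gamma_0(2m))-2\dim S_2(\Gamma_0(m))=\frac\mu{12}+\frac{\nu_2}4+\frac{2\nu_3}3-1.
\end{equation}
For $h=3$, the Riemann--Hurwitz formula for the cubic cover defined by $\chi$ shows that $S_2(\Gamma_0(m),\chi)\oplus S_2(\Gamma_0(m),\bar\chi)$ has dimension $\frac\mu6-\frac{\nu_2}2+\frac{\nu_3}3$. So the corresponding difference is
\begin{equation}\label{new3}
\frac\mu6+\frac{\nu_2}2-\frac{2\nu_3}3.
\end{equation}
When the relevant difference is positive, there is a nonzero form $F$ with $\Tr F=\Tr(F|W_2)=0$. Such forms satisfy $F|U^2=F$, and we may take $F$ to be an eigenform for $\W$ lying in one summand. This contradicts Lemma \ref{necessary}(b).

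\emph{The case $h=1$.} The series of $\ell{-}$ takes the value $24/(\ell-1)$ at the cusp $0$. By Lemmas \ref{stable} and \ref{reduce}(a), no power of $g$ has this symbol. Hence $n$ is squarefree and $g$ has symbol $n{+}$.

For $p=2$, the number \eqref{new1} is positive when $m=7$ or $\mu>12$. This leaves $n=1,3,5,11$.

For $p=3$, let $\ell\ge5$ be prime. If $W_\ell$ has $\nu$ fixed points on $X_0(\ell)$, it has $\bigl(1+\leg{-\ell}3\bigr)\nu$ on $X_0(3\ell)$, and $\nu\ge2$. So its trace on the new part of $S_2(\Gamma_0(3\ell))$ is $-1+\frac\nu2\bigl(1+\leg\ell3\bigr)$. This number is nonzero and has the sign of $\leg\ell3$. Hence there is a newform of level $3\ell$ with $W_\ell$-eigenvalue $\psi(\ell)$. It satisfies $F|U=\pm F$, so Lemma \ref{necessary}(a) excludes $\ell{+}$. This leaves $n=1,2$.

For $p=5,7,11$, Group II of the Appendix and Lemma \ref{test}(a) exclude every class $\ell{+}$ of prime order outside $\cL_p$. For $p=5$ they also exclude $14{+}$ and $21{+}$. This leaves $n=1,2,3,6,7$ for $p=5$, then $n=1,2$ for $p=7$, and $n=1$ for $p=11$.

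\emph{The case $h=3$.} The classes other than $3C$ are
\[
6F,\ 12D,\ 15D,\ 21C,\ 30E,\ 39B,\ 42C,\ 57A,\ 84C,\ 93A.
\]
Let $p=2$. For $m=5,13,19,31$ the number \eqref{new3} is $2,2,2,4$, which excludes $15D,39B,57A,93A$. For $21C$, the form $\eta_3^2\eta_{21}^2=q^2-2q^5-q^8+\cdots$ spans $S_2(\Gamma_0(21|3),\lambda)$. Its $\T(2)^2$-eigenvalue is odd, so Lemma \ref{necessary}(b) excludes $21C$.

For $p=5,7,11$, Group III excludes all classes outside $\cL_p$, either directly or through the power maps
\[
(12D)^2=(30E)^5=(42C)^7=6F,\qquad(84C)^2=42C.
\]

\emph{The case $h=2$.} If $g_0=16A$, then $p=5$ and the only other class is $48A$. It is excluded by Lemma \ref{relations} and the entry for $24G$ in Group III. If $g_0=4B$, the other classes are
\[
12C,\ 12G,\ 20B,\ 28A,\ 36C,\ 52A,\ 60A,\ 68A,\ 84A.
\]
Group III excludes $12C,20B,28A,52A,68A$. The proof of Lemma \ref{test}(a) shows that the space $\cS_{p-1}^\psi$ of $12C$ contains an ordinary form. This space is contained in that of $12G$, so $12G$ is excluded too. Finally, $(36C)^3=12G$, $(60A)^3=20B$ and $(84A)^3=28A$.

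\emph{The case $h=4$.} If $g_0=8C$, the other classes are $24G,40A,104A$, and Group III excludes them. If $g_0=8F$, then $p=5$ and the other classes are $24F$ and $56B$. The first lies in $\cL_5$, and Group III excludes the second.
\end{proof}

Lemmas \ref{reduce}, \ref{positive} and \ref{rest} prove Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
For $p\ge13$, no symbol satisfies (i) or (ii), and $\cL_p$ is empty. All 51 series with $h>1$ satisfy (i) for $p=2$ or $p=3$. Among the series with $h=1$, Theorem \ref{main} gives 26 for $p=2$. The primes $3,5,7,11$ add $10,8,2,0$ more, respectively. The total is 97.
\end{proof}

\section*{Appendix. The values of the traces}

Group I (Lemma \ref{baselemma}). The values $C_e(t)$ that are not listed are zero. In each row, $\sum_e\sum_t'C_e(t)=0$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|l}
class&$r$&$a_r$&$d$&$C_e(t)$ and $I$\\\hline
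$3C=3|3$&$7$&$20$&$\frac{p+1}6-\epsilon_4$&$C_1(0,\dots,5)=2,-\frac16,-1,1,-\frac23,-\frac16$\\
&&&&$I=8-30\epsilon_4+42\epsilon_7+15\epsilon_{19}-30\epsilon_{24}$\\\hline
$4B=4|2{+}$&$3$&$-4$&$\lfloor p/8\rfloor$&$C_1(0,2)=-2,1$;\quad$C_2(0,2,4)=2,-2,1$\\
&&&&$I=p_0-6\epsilon_3-8\epsilon_{20}+6\epsilon_{24}$\\\hline
$4D=4|2{-}$&$3$&$-4$&$\lfloor p/4\rfloor$&$C_1(0,2)=-2,1$\\
&&&&$I=1-6\epsilon_3+2\epsilon_4+2\epsilon_8$\\\hline
$8C=8|4{+}$&$5$&$22$&$2\lfloor p/8\rfloor+1$&$C_1(0,2,4)=2,\frac12,-\frac12$;\quad$C_2(0,4)=2,-2$\\
&&&&$I=56-11p_0+20\epsilon_{20}-8\epsilon_{24}+20\epsilon_{40}$\\\hline
$8F=8|4{-}$&$5$&$-10$&$2\lfloor p/4\rfloor$&$C_1(0,2,4)=-2,\frac12,\frac12$\\
&&&&$I=5+10\epsilon_4-20\epsilon_{20}$\\\hline
$12J=12|6{-}$&$7$&$-12$&$2\lfloor p/4\rfloor$&$C_1(2,4)=-1,1$\\
&&&&$I=3-2\epsilon_3+6\epsilon_4-10\epsilon_{24}$\\\hline
$24J=24|12{-}$&$13$&$-14$&$4\lfloor p/4\rfloor$&$C_1(0,2,4,6)=-2,1,-\frac12,\frac12$\\
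&&&&$I=7+44\epsilon_3-6\epsilon_4-52\epsilon_{52}$
\end{tabular}
\end{center}
The rows for $3C$ and $8C$ assume that $p\equiv2\pmod3$ and $p\equiv3\pmod4$, respectively.

\medskip
Group II (the residue of $\sigma$ modulo $p$ for the classes $n{+}$). We take $e_0=1$, and $r=p$ unless $r$ is shown as a subscript. A dot marks an entry that is not needed.

\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccccccc|cc}
$n$&2&3&5&7&11&13&17&19&23&29&31&41&47&59&71&14&21\\\hline
$p=5$&$\cdot$&$\cdot$&$\cdot$&$\cdot$&1&4&3&2&2&$3_{10}$&$4_{10}$&$1_{10}$&2&$4_{10}$&$1_{15}$&3&1\\
$p=7$&$\cdot$&3&1&$\cdot$&1&1&6&3&4&3&6&2&3&3&2&$\cdot$&$\cdot$\\
$p=11$&8&7&5&2&$\cdot$&4&1&6&9&2&3&5&$10_{22}$&2&3&$\cdot$&$\cdot$
\end{tabular}
\end{center}
For example, take $n=13$ and $p=r=5$. Then $C_1(1,\dots,4)=0,3,0,1$, $C_{13}(13)=H(91)=2$ and $\kappa_0=2$. So $\sigma=2+\frac34+\frac1{16}+\frac2{13}\equiv4\pmod5$.

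\medskip
Group III (the residue of $\sigma$ modulo $p$ for $h>1$). We take $(r,e_0)=(p,1)$ unless a subscript shows $r$ or the pair $r,e_0$.

\begin{center}\small
\begin{tabular}{l|cccc}
class&$p=3$&$p=5$&$p=7$&$p=11$\\\hline
$6F=6|3{-}$&$\cdot$&$\cdot$&1&$5_{11,2}$\\
$15D=15|3{-}$&$\cdot$&$\cdot$&4&$3_{22}$\\
$21C=21|3{+}$&$\cdot$&$\cdot$&$\cdot$&$4_{22}$\\
$39B=39|3{+}$&$\cdot$&$1_{10}$&5&$4_{22}$\\
$42C=42|3{+}7$&$\cdot$&$3_{5,2}$&$\cdot$&$\cdot$\\
$57A=57|3{+}$&$\cdot$&$2_{10}$&4&$2_{22}$\\
$93A=93|3{+}$&$\cdot$&$2_{10}$&6&$8_{22}$\\\hline
$12C=12|2{+}$&$\cdot$&4&3&1\\
$20B=20|2{+}$&$\cdot$&$\cdot$&2&5\\
$28A=28|2{+}$&$\cdot$&2&$\cdot$&8\\
$52A=52|2{+}$&$\cdot$&2&2&10\\
$68A=68|2{+}$&$\cdot$&2&5&10\\\hline
$24G=24|4{+}2$&$\cdot$&1&$5_{7,3}$&$\cdot$\\
$40A=40|4{+}$&$2_{21}$&$\cdot$&$1_{21}$&$\cdot$\\
$56B=56|4{+}14$&$\cdot$&$1_{15,7}$&$\cdot$&$\cdot$\\
$104A=104|4{+}$&$1_{21}$&3&$1_{21}$&$\cdot$
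\end{tabular}
\end{center}
For example, take $12C$ and $p=r=7$. The nonzero terms with $t>0$ are $C_1(2,4)=2,-2$, $C_2(6)=-4$, $C_3(6)=-2$ and $C_6(6,12)=-4,2$. So
\[
\sigma=\tfrac12-\tfrac18-\tfrac29-\tfrac16-\tfrac23+\tfrac1{12}\equiv3\pmod7.
\]
The only class numbers $H(D)$ with $D>600$ that enter Groups II and III are $H(975)=20$, $H(1311)=28$, $H(1767)=32$ and $H(1927)=18$.

\end{document}
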